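\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\HFtw}{\underline{\mathit{HF}}}
\newcommand{\HMto}{\check{\mathit{HM}}}
\newcommand{\HMbar}{\overline{\mathit{HM}}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\mathrm{id}}

\title{Exotic structures on semi-definite 4-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

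\begin{document}

\begin{abstract}
Konno, Mallick and Taniguchi found exotic pairs inside certain 4-manifolds $W_n(K)$ with $b_2=1$, under Floer-theoretic hypotheses on a symmetric knot $K$. We find such pairs inside every compact oriented 4-manifold $W$ with nonempty boundary and semi-definite intersection form, and in particular inside every one with $b_2\le 1$. The fundamental group, the boundary and the handle structure are arbitrary. More precisely, the boundary sum of $W$ with a suitable contractible manifold has any prescribed finite number of distinct smooth structures, and in many cases infinitely many. We also show that their boundary involution fails to extend over $W_n(K)$ for every nontrivial strongly invertible knot and every $n\ge3$. For the underlying cobordism this range is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Exotic smooth structures are hardest to detect when there is little homology to carry an invariant. For 4-manifolds with boundary, a useful form of the problem is to fix $W$ and look inside it for exotic manifolds with the same algebraic topology. Konno, Mallick and Taniguchi \cite{KMT} did this for a family of manifolds with $b_2=1$. Their argument, like the other constructions known to us, needs $W$ to have some special geometry: a symmetry, a handle decomposition without 3-handles, or an embedding in a symplectic manifold. In this article we ask only for a condition on the intersection form.

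The guiding principle is the following. On Floer homology, a semi-definite 4-manifold behaves like multiplication by a fixed power of $U$. It therefore cannot undo a cork twist whose effect on Floer homology survives that power of $U$.

Unless stated otherwise, 4-manifolds are smooth, compact, connected and oriented. Their boundaries may be disconnected.

\subsection{Exotic 4-manifolds with $b_2\le1$}
For a knot $K\subset S^3$ and $n\ge1$, let $\widetilde W_n(K)$ be the cobordism from $S^3_{1/n}(K)$ to $S^3_{1/(n-1)}(K)$ given by a $(-1)$-framed 2-handle along a Seifert longitude of $K$. Deleting a neighborhood of an arc between the two ends gives a simply connected manifold $W_n(K)$ with intersection form $(-1)$ and
\[
\partial W_n(K)=-S^3_{1/n}(K)\,\#\,S^3_{1/(n-1)}(K).
\]
Suppose that $n$ is even, that $(K,\tau)$ is strongly invertible, and that
\begin{equation}\label{eq:KMT}
\underline V_0^\tau(K)>V_0(K)>0,\qquad h(S^3_1(K))<0.
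\end{equation}
Here $V_0$ and $\underline V_0^\tau$ come from knot Floer homology and $h$ is the instanton Fr\o yshov invariant. Then \cite[Theorem 1.1]{KMT} gives an exotic pair inside $W_n(K)$, homotopy equivalent to $W_n(K)$ and with boundary homology cobordant to $\partial W_n(K)$. The boundaries obtained for different $n$ are distinct.

Call a codimension-0 submanifold $M\subset\operatorname{int}W$ a \emph{core} of $W$ if the inclusion is a homotopy equivalence. A core has the same intersection form as $W$. By excision and duality, $W\setminus\operatorname{int}M$ is a smooth homology cobordism from $\partial M$ to $\partial W$.

\begin{thm}\label{thm:main}
Let $W$ be a 4-manifold with nonempty boundary and with $b^+(W)=0$ or $b^-(W)=0$. For every $N$ there are contractible 4-manifolds $V_1,\dots,V_N$ with a common boundary such that the boundary sums $M_i=W\natural V_i$ satisfy the following.
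\begin{enumerate}[label=(\alph*)]
\item The $M_i$ are pairwise homeomorphic, and no two are diffeomorphic.
\item Each $M_i$ is diffeomorphic to a core of $W$.
\end{enumerate}
In particular, this holds for every $W$ with nonempty boundary and $b_2(W)\le1$.
\end{thm}

The closest earlier results are those of Akbulut--Yasui and Yasui. For a 2-handlebody $W$ with $b_2\ge1$, Akbulut and Yasui \cite{AY13} construct arbitrarily large finite exotic families inside $W$. Yasui \cite{Ya25} constructs infinite exotic families with the homotopy type, intersection form and boundary homology cobordism class of $W$ in two cases: when $W$ is a 2-handlebody, and when $W$ embeds in a symplectic 4-manifold with weakly convex boundary. The first case includes $W_n(K)$. He also announces families that stay exotic after connected sum with closed definite manifolds. Theorem~\ref{thm:main} needs neither of his hypotheses. It also leaves $W$ intact, changing it only by a contractible boundary summand.

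\begin{ex}\label{ex:new}
By \cite{DLM}, there are rational homology spheres $Y$ that embed in no closed symplectic 4-manifold. Join the two ends of $Y\times I$ by a 1-handle and blow up once. The result $W$ has connected boundary and $b_2=1$. It is not a 2-handlebody, since $H_3(W)=\Z$. It embeds in no weak symplectic filling, since such fillings embed in closed symplectic manifolds \cite{El04}. So none of the earlier results applies to $W$, while Theorem~\ref{thm:main} does.
\end{ex}

\subsection{Infinite families}
Suppose that $W$ is negative definite and that its boundary components are rational homology spheres. Let $d(\partial W,\s)$ be the sum of their correction terms \cite{OS03}, with rational coefficients. We say that $W$ \emph{attains the bound} if some spin$^c$ structure $\s$ satisfies
\begin{equation}\label{eq:sharp}
c_1(\s)^2+b_2(W)=4\,d(\partial W,\s).
\end{equation}

\begin{thm}\label{thm:infinite}
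There is a contractible 4-manifold $V$ with the following property. Let $W$ be a 4-manifold with nonempty boundary, and suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $b_2(W)=0$;
\item $W$ attains the bound;
\item $W$ is a punctured closed manifold $X$, and the universal cover of $X$ embeds smoothly in $S^4$.
\end{enumerate}
Then $W$ has infinitely many pairwise non-diffeomorphic cores, all homeomorphic to $W\natural V$.
\end{thm}

Case (ii) includes Example~\ref{ex:new}. Case (iii) allows indefinite forms, and includes all punctured closed hyperbolic 4-manifolds. For the manifolds of \cite{KMT} we obtain the following.

\begin{cor}\label{cor:Wn}
For every knot $K$ and every $n\ge2$, the manifold $W_n(K)$ has infinitely many pairwise non-diffeomorphic cores homeomorphic to $W_n(K)\natural V$. If $K$ is nontrivial, the boundaries of these cores for different $n$ are not homeomorphic.
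\end{cor}

\subsection{Strong inversions and the manifolds $W_n(K)$}
A strong inversion $\tau$ of $K$ induces an involution of each surgery on $K$, which we also call $\tau$. The key step in \cite{KMT} is that $\tau\#\id$ extends over $W_n(K)$ as a homeomorphism but not as a diffeomorphism. This gives an exotic structure on $W_n(K)$ itself, relative to its boundary. It is proved there for even $n$ under \eqref{eq:KMT}. For $n\ge3$ no Floer-theoretic hypothesis is needed.

\begin{thm}\label{thm:inversion}
Let $(K,\tau)$ be a strongly invertible knot and let $n\ge3$. The cobordism $\widetilde W_n(K)$ has a diffeomorphism restricting to $\tau$ on $S^3_{1/n}(K)$ and to the identity on $S^3_{1/(n-1)}(K)$ if and only if $K$ is the unknot. Hence, for nontrivial $K$, the map $\tau\#\id$ does not extend smoothly over $W_n(K)$.
\end{thm}

\begin{rem}\label{rem:range}
The range $n\ge3$ cannot be enlarged. Such a diffeomorphism exists for $n=1$ and every $K$, and for $n=2$ and the right-handed trefoil. See Section~\ref{sec:inversion}.
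\end{rem}

\subsection{Questions and connections}
Theorem~\ref{thm:main} falls short of the most natural statement in two ways, and we have not been able to close either gap.

\begin{ques}
Does every 4-manifold with nonempty boundary have an exotic pair of cores?
\end{ques}

Boundary sums are unlikely to settle this easily. For $W$ a punctured $\#^k(S^2\times S^2)$, the conclusion of Theorem~\ref{thm:main} would give contractible manifolds that stay exotic after $k$ stabilizations. This is Kang's theorem \cite{Ka22} for $k=1$, and to our knowledge it is open for $k\ge2$.

\begin{ques}
Can the family in Theorem~\ref{thm:main} always be taken infinite?
\end{ques}

Removing the contractible summand altogether would, for $W=B^4$, require an exotic 4-ball. Exotic 4-spheres have recently been proposed (see \cite{Cond}), but nothing here depends on them.

\section{Main ingredients}

\subsection{A reduction from 3-manifold topology}
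We first reduce the absolute problem to one that is relative to a homology sphere. The main tool is due to Akbulut and Ruberman.

\begin{thm}[{\cite[\S2 and the Claim in \S3]{AR16}}]\label{thm:AR}
For every homology sphere $\Sigma_0$ there is a homology cobordism $Z$ from $\Sigma_0$ to an irreducible homology sphere $\Sigma\neq S^3$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $\pi_1(\Sigma_0)\to\pi_1(Z)$ is an isomorphism;
\item there is a cobordism $Z'$ with $Z\cup_\Sigma Z'\cong\Sigma_0\times I$ relative to the boundary;
\item every orientation-preserving diffeomorphism of $\Sigma$ extends to a diffeomorphism of $Z$ that is the identity on $\Sigma_0$.
\end{enumerate}
\end{thm}

Let $Y=P_1\#\cdots\#P_a\,\#\,(\#^b\, S^1\times S^2)$ be a closed oriented 3-manifold, where the $P_i\ne S^3$ are irreducible. Put
\[
R(Y)=B^4\natural(P_1\times I)\natural\cdots\natural(P_a\times I)\natural(\natural^b\, S^1\times B^3).
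\]
One boundary component of $R(Y)$ is $Y$, and the others are the $-P_i$. For disconnected $Y$, let $R(Y)$ be the disjoint union over the components.

\begin{lem}\label{lem:R}
Every orientation-preserving diffeomorphism of $Y$ extends over $R(Y)$.
\end{lem}

\begin{proof}
Diffeomorphic components have the same prime decomposition, so we may assume that $Y$ is connected. By \cite[\S3]{McC}, the diffeomorphism is isotopic to a composite of diffeomorphisms preserving the summands, interchanges of diffeomorphic summands, spins of $S^1\times S^2$ summands, and slides. Regard $R(Y)$ as $B^4\sqcup\bigsqcup_iP_i\times I$ with 1-handles attached. A map of the first kind extends by a product on each $P_i\times I$ and by rotations of the 1-handles. The other three kinds are induced by moving the feet of the 1-handles, so they extend as well.
\end{proof}

For a 4-manifold $W$, define
\[
\widehat W=W\cup_{\partial W}-R(\partial W).
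\]
This is obtained from $W$ by attaching 3- and 4-handles. So $H_2(W)\to H_2(\widehat W)$ is onto, and $b^\pm(\widehat W)=b^\pm(W)$.

\begin{defn}
Let $B_0$ and $B_1$ be contractible 4-manifolds with the same boundary $\Sigma_0$. A 4-manifold $X$ \emph{converts $B_0$ to $B_1$} if, for some 4-manifold $X'$, there is a diffeomorphism $X\#B_0\to X'\#B_1$ that is the identity on $\Sigma_0$.
\end{defn}

Equivalently, $B_1$ minus an open ball embeds in $X\#B_0$ by a map that is the identity on $\Sigma_0$ and sends the boundary 3-sphere into the interior.

\begin{prop}\label{prop:absolute}
Let $\{B_i\}$ be a family of contractible 4-manifolds with the same boundary $\Sigma_0$, each of which embeds in $S^4$. There are contractible manifolds $V_i$ with a common boundary such that the following holds for every $W$ with nonempty boundary.
\begin{enumerate}[label=(\alph*)]
\item The manifolds $M_i=W\natural V_i$ are pairwise homeomorphic, and each is diffeomorphic to a core of $W$.
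\item Let $c-1$ be the number of components of $\partial\widehat W$. Among any $2c+1$ indices for which the $M_i$ are all diffeomorphic, there are $i\ne j$ such that $\widehat W$ converts $B_i$ to $B_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $Z$, $Z'$ and $\Sigma$ from Theorem~\ref{thm:AR}, and set $V_i=B_i\cup Z$. These manifolds are contractible by (1). They are homeomorphic relative to $\Sigma$ by Freedman's theorem \cite{Fr82}, so the $M_i$ are homeomorphic.

By (2), $V_i$ embeds in $B_i$ and hence in a 4-ball, with either orientation. Place it in a collar of $\partial W$, and join it by a 1-handle to the complement $W_0\cong W$ of that collar. This embeds $M_i$ in $\operatorname{int}W$. The inclusions of $W_0$ into $M_i$ and into $W$ are homotopy equivalences, so the image is a core. This proves (a).

For (b), note that $R(Y\#\Sigma)=R(Y)\natural(\Sigma\times I)$, because $\Sigma$ is irreducible. Therefore
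\[
\widehat{M_i}=\widehat W\#V_i,
\]
and this manifold has $c$ boundary components. Among $2c+1$ diffeomorphic $M_i$, there are $c+1$ with orientation-preserving diffeomorphisms to a fixed one of them. By Lemma~\ref{lem:R}, these diffeomorphisms extend over the $\widehat{M_i}$. Two of the extensions send $\Sigma$ to the same boundary component. So for some $i\ne j$ there is an orientation-preserving diffeomorphism $\widehat W\#V_i\to\widehat W\#V_j$ taking $\Sigma$ to itself.

By (3), we can compose it with a diffeomorphism supported in $Z$ so that it becomes the identity on $\Sigma$. Gluing $Z'$ to both sides gives a diffeomorphism $\widehat W\#B_i\to\widehat W\#B_j$ that is the identity on $\Sigma_0$.
\end{proof}

Since $X'$ is arbitrary in the definition of conversion, we have considerable freedom to simplify $X$.

\begin{lem}\label{lem:moves}
If $X$ converts $B_0$ to $B_1$, then so does any manifold obtained from $X$ by attaching handles, by deleting a neighborhood of a properly embedded graph, or by surgery on a loop.
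\end{lem}

\begin{proof}
A handle attached to $\partial X$ can be attached to $\partial X'$ at the corresponding place. Next, consider the image in $X'\#B_1$ of a graph in $X$. Since $B_1$ is simply connected, this image is homotopic, relative to its ends, into the summand $X'$. In dimension four such a homotopy can be replaced by an ambient isotopy supported in the interior. We may then delete the graph from both sides. Finally, surgery on a loop consists of deleting the loop and attaching handles.
\end{proof}

\subsection{A constraint from Heegaard Floer theory}
In this subsection the coefficients are $\F=\Z/2$, and $1\in\HF^-(S^3)$ has degree $0$. We use the cobordism maps of \cite{OS06}, together with the naturality results of \cite{JTZ,Ze15}.

Puncturing a contractible manifold $B$ gives a cobordism from $S^3$ to $\partial B$. Turned around, it is a cobordism from $-\partial B$ to $S^3$. These give
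\[
x_B\in\HF^-_0(\partial B),\qquad y_B\colon\HF^+(-\partial B)\to\HF^+(S^3).
\]
The class $x_B$ is not $U$-torsion \cite[\S9]{OS03}. By duality \cite[Theorem 3.5]{OS06}, $\HF^+_{2m}(-\partial B)$ is dual to $\HF^-_{-2m}(\partial B)$, and $y_B$ is given on it by pairing with $U^mx_B$.

To handle arbitrary boundaries we use the fully twisted groups $\HFtw^\circ(Y)$, with coefficients in $\F[H_2(Y)]$. We need three facts about them.
\begin{enumerate}[label=(T\arabic*)]
\item Twisted cobordism maps are diffeomorphism invariants up to translation, and satisfy a composition law \cite[Theorems 3.8 and 3.9]{OS06}.
\item In a torsion spin$^c$ structure, $\HFtw^\infty(Y)\cong\F[U,U^{-1}]$ \cite[Theorem 10.12]{OS04}. The map $\HFtw^\infty(Y)\to\HFtw^+(Y)$ is injective in all large degrees.
\item Attach a 2-handle along a rationally null-homologous knot, and suppose that the resulting cobordism is negative semi-definite. In any spin$^c$ structure that is torsion on both ends, it induces an isomorphism on $\HFtw^\infty$ \cite[\S4.1]{BG18}.
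\end{enumerate}

\begin{prop}\label{prop:HF}
For every 4-manifold $X$ with $b^+(X)=0$ there is an integer $m\ge0$ with the following property. Whenever $X$ converts $B_0$ to $B_1$, we have $U^mx_{B_0}=U^mx_{B_1}$.
\end{prop}

\begin{proof}
\emph{Step 1: simplifying $X$.} Choose a handle decomposition of $X$ with one 0-handle. Delete a neighborhood of the graph dual to the 3- and 4-handles. This leaves a 2-handlebody, which still has $b^+=0$. Now attach 2-handles along curves that form a basis of its rational first homology. This does not change the rational intersection form. By Lemma~\ref{lem:moves}, we may therefore assume that $X$ is a 2-handlebody with $b_1=b^+=0$. Its boundary $Y$ is then connected.

\emph{Step 2: the map of $X$ is nonzero.} In a semi-definite form, the classes of square zero make up the radical. The radical is a direct summand of $H_2(X)$, and $c_1$ of any spin$^c$ structure is even on it. So we can choose $\s$ such that $c_1(\s)$ vanishes on the radical. Then $\s$ is torsion on the boundary of every sub-handlebody of $X$, because surfaces in such a boundary have square zero.

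Since $b_1(X)=0$, the 0- and 1-handles together with some of the 2-handles form a rational homology ball. It induces an isomorphism on $\HF^\infty$ \cite[\S9]{OS03}. Attach the remaining 2-handles one at a time.

Each attaching circle is rationally null-homologous in the boundary to which it is attached. Otherwise it would meet a closed surface in that boundary algebraically nontrivially. That surface has square zero, and it would pair nontrivially with the rational class created by the handle. This would force $b^+(X)>0$.

At each stage, $H_2$ of the old boundary injects into $H_2$ of the new one, so the induced coefficient modules are the fully twisted ones. By (T1) and (T3), the punctured manifold $X$ induces an isomorphism $\HF^\infty(S^3)\to\HFtw^\infty(Y)$. By (T2), we can fix $m$ such that
\[
\underline F_{X,\s}\colon\HF^+_{2m}(S^3)\to\HFtw^+(Y)
\]
is injective.

\emph{Step 3: comparing two decompositions.} Suppose that $X\#B_0\cong X'\#B_1$ relative to $\Sigma_0$, and that $U^mx_{B_0}\ne U^mx_{B_1}$. These are distinct nonzero vectors over $\F$, so they are linearly independent. By duality there is $\xi\in\HF^+_{2m}(-\Sigma_0)$ with
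\[
y_{B_0}(\xi)\ne0,\qquad y_{B_1}(\xi)=0.
\]
Regard $X\#B_0$ as a cobordism from $-\Sigma_0$ to $Y$. Cutting it along the connected sum sphere shows that its twisted map sends $\xi$ to $\underline F_{X,\s}(y_{B_0}(\xi))\ne0$. Cutting it along the connected sum sphere of $X'\#B_1$ shows that the same map factors through $y_{B_1}$, and so kills $\xi$. This is a contradiction.
\end{proof}

We now need corks whose effect survives a high power of $U$. Let $(C_n,\tau)$ be the corks of Akbulut and Yasui \cite{AY08}. They are Mazur manifolds, so their doubles are $S^4$. Dai, Hedden and Mallick construct a cobordism
\[
A\colon\partial C_n\to\Sigma_n=S^3_{-1}(T_{2,2n+1})
\]
consisting of two 2-handles, with intersection form $(-1)\oplus(-1)$. It carries an involution $\phi$ that extends $\tau$ and interchanges the two handles. See the proof of \cite[Theorem 1.11]{DHM}, in the arXiv numbering, where $\partial C_n$ is called $W_n$. The next statement is essentially theirs, and we include a direct proof.

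\begin{prop}\label{prop:deep}
Let $x=x_{C_n}$. Then $U^m(x+\tau_*x)\ne0$ whenever $m<\lceil n/2\rceil$.
\end{prop}

\begin{proof}
The knot $T_{2,2n+1}$ is an L-space knot with $V_0=\lceil n/2\rceil$. The surgery formula \cite{OS08,MO} therefore presents $\HF^-(\Sigma_n)$ by generators $b_s$, for $s\in\Z$, and relations
\[
U^{V_s}b_s=U^{V_s+s}b_{s-1}.
\]
The $b_s$ are the images of $1$ under the spin$^c$ structures on the surgery trace. They have degree $-s(s+1)$, and the conjugation map $\iota$ exchanges $b_s$ and $b_{-1-s}$.

Thus $b=b_0$ and $\bar b=b_{-1}$ are the only non-torsion elements of degree $0$, and $\iota$ exchanges them. Define a homomorphism to $\F[U]/U^{V_0}$ by sending $b_s$ to $U^{s(s+1)/2}$ for $s\ge0$, and to $0$ for $s<0$. It respects the relations and sends $b+\bar b$ to $1$. Hence $U^m(b+\bar b)\ne0$ for $m<V_0$. It now suffices to find a spin$^c$ structure on $A$ whose map sends $x+\tau_*x$ to $b+\bar b$.

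Choose a basis of $H_2(A)$ that $\phi$ interchanges. Let $\s$ and $\s'$ have first Chern classes $(1,1)$ and $(1,-1)$. Then $\phi$ fixes $\s$ and sends $\s'$ to its conjugate $\bar\s'$. The maps $F_\s$ and $F_{\s'}$ have degree $0$ and are isomorphisms on $\HF^\infty$, so they send $x$ into $\{b,\bar b\}$. The action $\phi_*$ on $\HF^-(\Sigma_n)$ either exchanges $b$ and $\bar b$ or fixes both.

In the first case, $F_\s(\tau_*x)=\phi_*F_\s(x)$ gives $F_\s(x+\tau_*x)=b+\bar b$. In the second case,
\[
F_{\bar\s'}(\tau_*x)=\phi_*F_{\s'}(x)=F_{\s'}(x),\qquad F_{\bar\s'}(x)=\iota F_{\s'}(x).
\]
The last equality uses $\iota x=x$ and conjugation invariance \cite[Theorem 3.6]{OS06}. So $F_{\bar\s'}(x+\tau_*x)=b+\bar b$.
\end{proof}

\subsection{A constraint from monopole Floer theory}
Infinite families require coefficients of characteristic zero, so here we use monopole Floer homology over $\Q$ \cite{KM07}. Let $e$ be the generator of lowest degree in $\HMto(S^3)$, and normalize its degree to be $0$. For a spin$^c$ rational homology sphere, the lowest degree in which $\HMbar\to\HMto$ is nonzero is the correction term $d$. This follows from \cite{KLT}; see \cite[\S3.1]{KMT} for references on the gradings.

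Let $(G,f)$ be Gompf's infinite order cork \cite[\S2]{Go17}. The manifold $G$ is contractible and embeds in $S^4$. It also embeds in the elliptic surface $E(2)$ in such a way that regluing by $f^k$ gives the knot surgery $E_k$ along the $k$-twist knot. Write $G_k$ for $G$ with its boundary marked by $f^k$.

By \cite{FS98}, the nonzero Seiberg--Witten invariants of $E_k$ are, up to sign, the coefficients of the Alexander polynomial of the twist knot. Hence
\[
\mu(k)=\max_\s|\SW(E_k,\s)|\longrightarrow\infty\quad\text{as }k\to\infty.
\]

\begin{prop}\label{prop:HM}
Let $X$ be negative definite with $b_1(X)=0$, and let $\partial X$ be a rational homology sphere. Suppose that $X$ attains the bound. If $X$ converts $G_k$ to $G_l$, then $\mu(k)=\mu(l)$.
\end{prop}

\begin{proof}
A cobordism between rational homology spheres with $b_1=b^+=0$ induces an isomorphism on $\HMbar$, over $\Z$, in each spin$^c$ structure \cite[\S39.1]{KM07}. We apply this twice.

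First, take $\s$ satisfying \eqref{eq:sharp}. The map $F_{X,\s}$ of the punctured manifold $X$ has degree $d(\partial X,\s)$, so $F_{X,\s}(e)\ne0$. Second, let $y_k\colon\HMto(-\partial G)\to\HMto(S^3)$ be the map of the punctured manifold $G_k$. There is a class $\theta$ coming from $\HMbar$ such that $y_k(\theta)=\pm e$ for all $k$.

Let $\mathfrak t$ be a spin$^c$ structure on $E(2)\setminus\operatorname{int}G$ whose extensions over the $E_k$ have formal dimension zero. This complement has $b^+=3$. So it has a relative invariant $\xi\in\HMto(-\partial G)$ with
\[
y_k(\xi)=\pm\SW(E_k,\mathfrak t)\,e\qquad\text{for all }k,
\]
by \cite[\S\S3.5--3.6]{KM07}.

Put $a=\SW(E_l,\mathfrak t)$. For a suitable sign, $y_l(\xi\pm a\theta)=0$. As in Step 3 above, the map of $X\#G_k\cong X'\#G_l$ equals $F_{X,\s}\circ y_k$ and also factors through $y_l$. Since $F_{X,\s}(e)\ne0$, it follows that $y_k(\xi\pm a\theta)=0$. Thus $|\SW(E_k,\mathfrak t)|=|\SW(E_l,\mathfrak t)|$ for every such $\mathfrak t$.
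\end{proof}

\section{Small exotic manifolds}

\subsection{Proof of Theorem~\ref{thm:main}}
After reversing the orientation if necessary, assume that $b^+(W)=0$. Then $b^+(\widehat W)=0$. Let $m$ be the integer that Proposition~\ref{prop:HF} gives for $\widehat W$, and let $C=C_n$ with $\lceil n/2\rceil>m$. Write $C^\tau$ for $C$ with its boundary marked by $\tau$, so that $x_{C^\tau}=\tau_*x_C$. By Propositions~\ref{prop:HF} and~\ref{prop:deep},
\begin{equation}\label{eq:noconvert}
\widehat W\text{ does not convert }C^\tau\text{ to }C.
\end{equation}

Let $c$ be as in Proposition~\ref{prop:absolute}, and put $L=2cN$. For $1\le i\le L$, let $B_i$ be the boundary sum of $L$ copies of $C$, with the $i$-th copy replaced by $C^\tau$. These manifolds have the same boundary $\Sigma_0=\#^L\partial C$, and each embeds in $S^4$.

Suppose that $\widehat W\#B_i\cong X'\#B_j$ relative to $\Sigma_0$, with $i\ne j$. Cap off every summand of $\Sigma_0$ except the $i$-th with a copy of $-C$. The double of $C$ is $S^4$, so the left side becomes $\widehat W\#C^\tau$. The right side becomes
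\[
X'\#(C^\tau\cup-C)\#C.
\]
The resulting diffeomorphism is the identity on $\partial C$, which contradicts \eqref{eq:noconvert}.

Now apply Proposition~\ref{prop:absolute} to the family $\{B_i\}$. The $L$ manifolds $M_i=W\natural V_i$ are homeomorphic, and each is diffeomorphic to a core of $W$. At most $2c$ of them lie in any one diffeomorphism class. So they represent at least $N$ classes. \qed

\subsection{Proof of Theorem~\ref{thm:infinite}}
Apply Proposition~\ref{prop:absolute} to the family $\{G_k\}_{k\ge1}$, and let $V=V_1$. This choice does not depend on $W$. We claim that
\begin{equation}\label{eq:claim}
\text{if }\widehat W\text{ converts }G_k\text{ to }G_l,\text{ then }\mu(k)=\mu(l).
\end{equation}
Granting this, suppose that infinitely many $M_k$ are diffeomorphic. Since $\mu(k)\to\infty$, we can choose $2c+1$ of them with distinct values of $\mu$. This contradicts Proposition~\ref{prop:absolute}(b). So the $M_k$ represent infinitely many diffeomorphism classes.

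To prove \eqref{eq:claim}, we replace $\widehat W$ by a manifold to which Proposition~\ref{prop:HM} applies.

\emph{Cases} (i) \emph{and} (ii). Perform the following operations, all of which are allowed by Lemma~\ref{lem:moves}.
\begin{enumerate}[label=(\arabic*)]
\item Puncture $\widehat W$ if it is closed. Otherwise attach 1-handles to make its boundary connected.
\item Attach 2-handles along boundary curves that form a basis for the image of the rational first homology of the boundary. After this step that image is zero.
\item Do surgery on loops that form a basis of the remaining rational first homology.
\end{enumerate}
None of these steps changes the rational intersection form. For (3), this is because the loops have dual closed rational 3-cycles, by (2). Call the result $X$. It has $b_1(X)=0$ and connected boundary.

In case (i), $X$ is a rational homology ball, so it attains the bound. In case (ii), step (2) is empty, and $\partial X$ is the connected sum of the prime summands of the components of $\partial W$. A spin$^c$ structure satisfying \eqref{eq:sharp} on $W$ gives one on $X$ with the same $c_1^2$. Since $d$ is additive, $X$ attains the bound.

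\emph{Case} (iii). Here $\widehat W$ is the closed manifold $X$. We pass to its universal cover $\widetilde X$; covers are used for a similar purpose in \cite{DHHRS}. Suppose that the punctured $G_l$ embeds in $X\#G_k$ relative to $\partial G$. It is simply connected, so the embedding lifts to the universal cover of $X\#G_k$.

That cover is $\widetilde X$ with one copy of $G_k$ summed in for each element of $\pi_1(X)$. Keep the copy whose boundary is the lifted $\partial G$, and embed each of the others in $S^4$. This embeds the cover in $\widetilde X\#G_k$, and hence in $S^4\#G_k$. So $S^4$ converts $G_k$ to $G_l$. By Lemma~\ref{lem:moves} so does $B^4$, which attains the bound. \qed

\begin{proof}[Proof of Corollary~\ref{cor:Wn}]
The correction term $d(S^3_{1/n}(K))$ is independent of $n\ge1$, by \cite[Proposition 4.12 and Corollary 9.14]{OS03}. So $d(\partial W_n(K))=0$ for $n\ge2$. A spin$^c$ structure with $c_1^2=-1$ then satisfies \eqref{eq:sharp}, and Theorem~\ref{thm:infinite} applies.

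Put $a_k=\dim\HFhat(S^3_{1/k}(K))$. The boundary of $W_n(K)\natural V$ has $\HFhat$ of dimension $a_na_{n-1}\dim\HFhat(\partial V)$. For nontrivial $K$ this is strictly increasing in $n$, by Lemma~\ref{lem:ranks} below.
\end{proof}

\section{Non-extendability of strong inversions}\label{sec:inversion}

The proof of Theorem~\ref{thm:inversion} is a rank count, and it needs no computation of the action of $\tau$. We pair up conjugate spin$^c$ structures in the surgery triangle, as is also done by Levine, Lidman and Piccirillo \cite{LLP}. The coefficients are again $\F=\Z/2$. Write
\[
Y_k=S^3_{1/k}(K),\qquad a_k=\dim\HFhat(Y_k),\qquad D=\dim\HFhat(S^3_0(K)).
\]

\begin{lem}\label{lem:ranks}
If $K$ is nontrivial, then $a_1<a_2<\cdots$, and $a_k>D$ for all $k\ge2$.
\end{lem}

\begin{proof}
By the rank formula \cite[Proposition 9.6]{OS11}, there are constants $r\ge0$ and $\varepsilon=\pm1$ such that $a_k=rk+\varepsilon$ for all $k\ge1$. Each $a_k$ is odd, so $r$ is even. If $r=0$, then $Y_2$ is an L-space. This is impossible, since an L-space slope of a nontrivial knot has absolute value at least $2g(K)-1\ge1$ \cite{OS11}. Hence $r\ge2$. The exact triangle for $S^3$, $S^3_0(K)$ and $Y_1$ gives $D\le a_1+1<a_2$.
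\end{proof}

We recall the symmetry of $\widetilde W_n(K)$ from \cite[\S3.1]{KMT}. Choose the attaching longitude to be $\tau$-invariant. Then $\tau$ reverses it, and extends over the 2-handle by complex conjugation. This gives an involution $\rho$ of $\widetilde W_n(K)$ that restricts to $\tau$ on both ends and acts by $-1$ on $H_2\cong\Z$.

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
If $K$ is the unknot, both ends are $S^3$ and $\tau$ is isotopic to the identity, so the diffeomorphism exists. Assume from now on that $K$ is nontrivial.

Put the basepoints on the fixed set of $\tau$, so that $\tau_*^2=1$ on $\HFhat$ of each end. Since $\widetilde W_n(K)$ is simply connected, its cobordism maps do not depend on the path joining the basepoints \cite{Ze15}. Its spin$^c$ structures are indexed by the odd integers $s$, the values of $c_1$ on a generator of $H_2$. Let
\[
F_s\colon\HFhat(Y_n)\to\HFhat(Y_{n-1})
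\]
be the corresponding maps, and let $F=\sum_sF_s$. The slopes $1/n$, $1/(n-1)$ and $0$ form a surgery triad, and $F$ is one of the maps in its exact triangle. Hence
\begin{equation}\label{eq:triangle}
2\rank F=a_n+a_{n-1}-D.
\end{equation}

Suppose that $g$ is a diffeomorphism restricting to $\tau$ on $Y_n$ and to the identity on $Y_{n-1}$. If $g$ acts by $-1$ on $H_2$, then $F_{-s}=F_s\tau_*$ for all $s$, and so
\[
F=\Bigl(\sum_{s>0}F_s\Bigr)(1+\tau_*).
\]
If $g$ acts by $+1$, then $\rho g^{-1}$ acts by $-1$. It restricts to the identity on $Y_n$ and to $\tau$ on $Y_{n-1}$. In this case $F_{-s}=\tau_*F_s$, and so
\[
F=(1+\tau_*)\sum_{s>0}F_s.
\]
Over $\F$ we have $(1+\tau_*)^2=0$, so the rank of $1+\tau_*$ is at most half the dimension of the space on which it acts. In both cases, therefore,
\[
2\rank F\le\max\{a_n,a_{n-1}\}=a_n.
\]
By \eqref{eq:triangle} this gives $a_{n-1}\le D$. Since $n-1\ge2$, this contradicts Lemma~\ref{lem:ranks}.

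Finally, $\tau\#\id$ is defined after isotoping $\tau$ to be the identity on a ball. Suppose that it extends smoothly over $W_n(K)$. Attaching a 3-handle along the connected sum sphere recovers $\widetilde W_n(K)$, and the extension continues over this handle. After an isotopy in a collar, we obtain a diffeomorphism $g$ of the kind just excluded.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:range}]
If $\tau$ is isotopic to the identity on the outgoing end, then changing $\rho$ in a collar of that end gives the required diffeomorphism. For $n=1$ the outgoing end is $S^3$. For $n=2$ and the right-handed trefoil it is the Poincar\'e sphere, whose mapping class group is trivial \cite{BO}.
\end{proof}

\end{document}
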